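\documentclass[3p]{elsarticle}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts}
\usepackage[linesnumbered]{algorithm2e}
\usepackage{tikz}
\usepackage{hyperref}

\SetAlgoLined
\SetKw{KwLet}{let}
\SetKw{KwAnd}{and}

\newcommand{\Oh}{\mathrm{O}}
\newcommand{\Esp}{\mathbb{E}}
\newcommand{\opt}{\ensuremath{\mathrm{opt}}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newdefinition{definition}[theorem]{Definition}
\newproof{proof}{Proof}

\begin{document}

\begin{frontmatter}

\title{Tight Bounds for Query-Competitive Sorting with Uncertainty}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider sorting $n$ values that are only known to lie in given intervals.
Each value can be revealed by a query of known cost, and inversions up to an error threshold are tolerated.
For arbitrary query costs, Halld\'orsson and de~Lima placed the optimal randomized query-competitive ratio between $3/2$ and $1 + \frac{4}{3\sqrt{3}} \approx 1.7698$.

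We prove that this ratio is exactly $3/2$, for every error threshold.
Our algorithm makes two rounds of queries and runs in $\Oh(n \lg n)$ time.
It also attains the whole trade-off between randomized and deterministic guarantees: ratio $\rho$ in expectation and ratio $\gamma$ with probability one can be had together if and only if $\rho \geq 3/2$, $\gamma \geq 2$ and $(\rho - 1)(\gamma - 1) \geq 1$.

We then show that, if running time is not restricted, the same trade-off holds for every dependency graph.
This settles the ratio for sorting overlapping sets and for hypergraph orientation, and it lowers the bound for stochastic hypergraph orientation from $1.618$ to $3/2$.

Finally, for uniform query costs and proper instances whose components have size at least $k$, we prove that the optimal deterministic ratio is $(3m-1)/(2m-1)$, where $m = \lceil (k+1)/3 \rceil$.
For large $k$, the previous bounds were $7/5$ and $3/2 + \Oh(1/k)$.
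\end{abstract}

\end{frontmatter}

\section{Introduction}

Data that must be sorted is often available only approximately.
A replica of a database, for instance, may store for each item a range that contains its current value, and contact the master copy only when this range is too coarse~\cite{olston00}.
Such requests can differ widely in price, and many of them are unnecessary, since items with well-separated ranges can be compared as they are.

This situation is modeled by {\bf uncertainty problems with queries}~\cite{kahan91,erlebach15}.
Each item comes with an interval containing its value, and a {\bf query} reveals the value at a given cost.
In the sorting problem, the goal is to certify an order of the items, up to an error threshold, while spending as little as possible on queries.

An {\bf adaptive} algorithm may use earlier answers to choose its next query.
Its cost is compared with the cost $\opt$ of an {\bf optimum query set}, a cheapest set of queries whose answers certify an order.
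We say that a randomized algorithm is {\bf $(\rho, \gamma)$-query-competitive} if, on every instance, it pays at most $\rho \cdot \opt$ in expectation and at most $\gamma \cdot \opt$ with probability one.
If only the first condition is required, we call it {\bf $\rho$-query-competitive}.
The values are fixed before the algorithm makes its random choices.

Halld\'orsson and de~Lima~\cite{hdl21} showed that the optimal deterministic ratio for sorting is $2$, and that the optimal randomized ratio is $3/2$ when all queries have the same cost.
They left two gaps.
For arbitrary query costs, their randomized algorithm has ratio $1 + \frac{4}{3\sqrt{3}} \approx 1.7698$, against a lower bound of $3/2$.
For uniform costs and instances that form proper interval graphs with components of size at least $k$, their deterministic algorithm has ratio $3/2 + \Oh(1/k)$, against a lower bound of $7/5$.
To our knowledge, neither gap has been narrowed since.

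\paragraph{\bf Our contribution}
We close both gaps.
Our main result (Theorem~\ref{thm:main}) is a $3/2$-query-competitive algorithm for arbitrary query costs and any error threshold.
It runs in $\Oh(n \lg n)$ time and uses two rounds of queries, whereas one round admits no bounded ratio~\cite{hdl21}.
More generally, for each $\beta \in [1,2]$ the algorithm is $(1 + 1/\beta, 1 + \beta)$-query-competitive, and we show that these pairs are optimal.
After a reduction to a bipartite graph, the algorithm multiplies all costs on one side by a single random number and queries a minimum-cost vertex cover.

We next prove that the interval structure is needed only for efficiency.
Every vertex-weighted graph has a random vertex cover whose expected weight outside any fixed vertex cover $Q$ is at most half the weight of $Q$ (Theorem~\ref{thm:general}).
This gives the optimal trade-off, and in particular the ratio $3/2$, for sorting several overlapping sets and for finding the minimum of each of them (hypergraph orientation).
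It also gives a deterministic ratio of $3/2$ for the stochastic version of the latter problem.

Finally, we determine the deterministic ratio for proper instances with uniform costs for every component size $k$ (Theorem~\ref{thm:proper}).
It tends to $3/2$ as $k$ grows.

\paragraph{\bf Related work}
The study of query minimization, including a $2$-query-competitive algorithm for sorting, goes back to Kahan~\cite{kahan91}; see~\cite{erlebach15} for a survey.
The closest work to ours is~\cite{hdl21}, from which we take three ingredients: querying a vertex cover first, removing triangles by the local ratio technique~\cite{baryehuda85}, and the left-to-right strategy for uniform costs.
That paper also obtains $3/2$ for two intervals of arbitrary costs.
Its loss on larger instances comes from chaining such local decisions, which we replace by one global decision.

Later work on sorting has considered stochastic values~\cite{chaplick21}, parallel queries on overlapping sets~\cite{ehl21} and predictions~\cite{elms23}.
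Bampis {\em et al.}~\cite{bampis21} introduced hypergraph orientation with stochastic values.
Given an exact vertex cover subroutine, they obtain a ratio of about $1.618$, and they prove that no algorithm in their class of vertex cover-based algorithms beats $3/2$.
With adversarial values, the optimal deterministic ratio for this problem is $2$ (see~\cite{elms23}).

For minimum spanning trees, Megow, Mei{\ss}ner and Skutella~\cite{megow17} obtained the ratio $1 + 1/\sqrt{2}$ with a single random threshold that chooses between the two sides of a bipartite graph.
The ratio $3/2$ is known there for cacti~\cite{mathwieser24} and, with uniform costs, for some further classes~\cite{nezhad26}.
Our results do not settle the general spanning tree problem, in which a query may change the pairs that remain to be compared.

Our analysis for bipartite graphs uses an exchange argument familiar from parametric minimum cuts~\cite{gallo89}.
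For general graphs, we use the convex program that defines graph entropy~\cite{korner73,csiszar90}.
We round its solution by following a sampled solution on a middle range of probabilities and thresholding outside that range.
A rounding of this form was used by Derakhshan, Durvasula and Haghtalab~\cite{derakhshan23} for a $(3/2+\epsilon)$-approximation of stochastic vertex cover, a problem with random edges and edge queries.

\paragraph{\bf Organization of the paper}
Section~\ref{sec:prelim} reduces sorting to a question about random vertex covers.
Section~\ref{sec:bipartite} gives the lower bound and answers this question for bipartite graphs, and Section~\ref{sec:main} derives the sorting algorithm.
Section~\ref{sec:general} deals with arbitrary graphs and their applications, and Section~\ref{sec:proper} with deterministic algorithms for large components.

\section{Sorting with Uncertainty and Vertex Covers}
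\label{sec:prelim}

An instance consists of intervals $I_i = [\ell_i, r_i]$, unknown values $v_i \in I_i$ and query costs $w_i \geq 0$, for $i = 1, \ldots, n$, together with a threshold $\delta \geq 0$.
We identify an interval with its index, and write $w(S) = \sum_{i \in S} w_i$.
A query to $i$ replaces $I_i$ by the point $[v_i, v_i]$.
An order of the items is {\bf certified} if $x_i \leq x_j + \delta$ whenever $i$ precedes $j$, for all choices of $x_1, \ldots, x_n$ in the current intervals.
A set $Q$ is {\bf feasible} if some order is certified after querying $Q$.
An algorithm must query a feasible set, and $\opt$ is the minimum cost of such a set.

The following notions, and the characterization after them, are essentially those of~\cite[Sections~2 and~3]{hdl21}.

\begin{definition}
\label{def:dep}
For $i \neq j$, the intervals $I_i$ and $I_j$ are {\bf dependent} if $r_i - \ell_j > \delta$ and $r_j - \ell_i > \delta$.
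The {\bf dependency graph} $G$ has an edge for each dependent pair of input intervals.
The value $v_j$ {\bf forces} $I_i$ if $\ell_i + \delta < v_j < r_i - \delta$.
An interval is {\bf mandatory} if the value of some other interval forces it.
\end{definition}

Note that if $v_j$ forces $I_i$, then $ij$ is an edge of $G$, because $\ell_j \leq v_j \leq r_j$.

\begin{lemma}
\label{lem:feasible}
A set $Q$ is feasible if and only if it is a vertex cover of $G$ and contains every mandatory interval.
In that case, sorting the intervals by their midpoints after querying $Q$ gives a certified order.
\end{lemma}

\begin{proof}
Consider the intervals after querying $Q$.
Item $i$ may precede item $j$ exactly when $r_i - \ell_j \leq \delta$, so a dependent pair cannot be ordered.
Suppose that no pair is dependent.
If $\ell_i + r_i \leq \ell_j + r_j$, then $r_i - \ell_j \leq r_j - \ell_i$, and the smaller of these two numbers is at most $\delta$.
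Hence the order by midpoints is certified.

It remains to see when a dependent pair is left.
Two queried intervals are never dependent, and two unqueried intervals are dependent exactly when they are adjacent in $G$.
A queried interval $j$ and an unqueried interval $i$ are dependent exactly when $v_j$ forces $I_i$.
Finally, if $Q$ is a vertex cover, $i \notin Q$ and $v_j$ forces $I_i$, then $j \in Q$.
\qed
\end{proof}

Once a vertex cover has been queried, all remaining mandatory intervals are therefore visible.
The only queries that can be wasted are those in the cover itself, which leads to the following definition.

\begin{definition}
\label{def:balanced}
Let $\beta \in [1,2]$.
A random vertex cover $C$ of a graph with vertex costs $w \geq 0$ is {\bf $\beta$-balanced} if, for every fixed vertex cover $Q$,
\[
 \Esp[w(C \setminus Q)] \leq \frac{w(Q)}{\beta}
 \qquad \mbox{and} \qquad
 w(C \setminus Q) \leq \beta \cdot w(Q) \ \mbox{ with probability one.}
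\]
\end{definition}

\begin{lemma}
\label{lem:reduction}
Let $C$ be a $\beta$-balanced vertex cover of $G$.
Querying $C$, and then every other interval that is forced by a revealed value, is $(1 + 1/\beta, 1 + \beta)$-query-competitive.
\end{lemma}

\begin{proof}
Let $M$ be the set of mandatory intervals.
All neighbors of an interval outside $C$ are in $C$, so the queried set is exactly $C \cup M$, which is feasible by Lemma~\ref{lem:feasible}.
An optimum query set $Q$ is a vertex cover that contains $M$, and it does not depend on the random choice of $C$.
The claim follows from $w(C \cup M) \leq w(Q) + w(C \setminus Q)$.
\qed
\end{proof}

\section{Warm-Up: Bipartite Dependency Graphs}
\label{sec:bipartite}

We start with a lower bound, for which a single edge suffices.
Its first two inequalities are known~\cite{hdl21}.

\begin{lemma}
\label{lem:lower}
For every $\delta \geq 0$, any $\rho$-query-competitive algorithm has $\rho \geq 3/2$.
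If it is $(\rho, \gamma)$-query-competitive for arbitrary query costs, then also $\gamma \geq 2$ and $(\rho - 1)(\gamma - 1) \geq 1$.
\end{lemma}

\begin{proof}
Let $L = 2\delta + 1$, $I_1 = [0, 2L]$ and $I_2 = [L, 3L]$.
In the first scenario $(v_1, v_2) = (L/2, 3L/2)$, and in the second $(v_1, v_2) = (3L/2, 5L/2)$.
In scenario $i$, interval $I_i$ is the only mandatory interval, so $\opt = w_i$, and an algorithm that starts with the other interval pays $w_1 + w_2$.

If $w_1 = w_2 = 1$, then in one of the scenarios the algorithm pays $2$ with probability at least $1/2$.
Thus $\rho \geq 3/2$ and $\gamma \geq 2$.
Now let $w_1 = 1$ and $w_2 = t > \gamma - 1$.
Because of the first scenario, the algorithm must start with $I_1$ with probability one.
The second scenario then gives $\rho \geq 1 + 1/t$, and we let $t$ tend to $\gamma - 1$.
\qed
\end{proof}

Consider a bipartite graph with sides $A$ and $B$ and costs $w \geq 0$.
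For $u > 0$, let $C_u$ be a vertex cover $C$ that minimizes
\[
 u \cdot w(C \cap A) + w(C \cap B),
\]
with ties broken by any fixed rule.
The key property of these covers is that their waste on one side, integrated over all $u$, is paid for by the other side.
We write $N(S)$ for the set of neighbors of a set $S \subseteq A$.

\begin{lemma}
\label{lem:integral}
For every vertex cover $Q$, there is a non-increasing function $\varphi : (0, \infty) \to [0, \infty)$ such that
\[
 w((C_u \cap A) \setminus Q) \leq \varphi(u) \ \mbox{ for all } u > 0,
 \qquad \mbox{and} \qquad
 \int_0^\infty \varphi(u) \, du \leq w(Q \cap B).
\]
\end{lemma}

\begin{proof}
Let $X = A \setminus Q$, so that $N(X) \subseteq Q \cap B$.
For $t \geq 0$, define
\[
 \psi(t) = \min_{S \subseteq X} \left\{ t \cdot w(X \setminus S) + w(N(S)) \right\}.
\]
This function is concave, non-decreasing and piecewise linear.
Taking $S = \emptyset$ shows that $\psi(0) = 0$, and taking $S = X$ shows that $\psi(t) \leq w(Q \cap B)$ for all $t$.
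Let $\varphi(u)$ be the left derivative of $\psi$ at $u$.
Then $\varphi$ is non-negative and non-increasing, and its integral is at most $w(Q \cap B)$.

Fix $u > 0$.
Choose $t < u$ in the interior of the linear piece of $\psi$ immediately to the left of $u$, and let $S$ attain the minimum at $t$.
The line given by $S$ lies above $\psi$ and touches it at $t$, so $w(X \setminus S) = \varphi(u)$.
It suffices to show that $D = S \cap C_u$ has cost zero, since $C_u \cap X \subseteq (X \setminus S) \cup D$.

The set $(C_u \setminus D) \cup N(D)$ is a vertex cover, so the optimality of $C_u$ gives
\[
 u \cdot w(D) \leq w(N(D) \setminus C_u).
\]
Comparing $S$ with $S \setminus D$ in the definition of $\psi(t)$ gives
\[
 w(N(S) \setminus N(S \setminus D)) \leq t \cdot w(D).
\]
Since $S \setminus D$ is disjoint from the vertex cover $C_u$, we have $N(S \setminus D) \subseteq C_u$, and therefore $N(D) \setminus C_u \subseteq N(S) \setminus N(S \setminus D)$.
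Together, these facts yield $u \cdot w(D) \leq t \cdot w(D)$.
As $t < u$, we conclude that $w(D) = 0$.
\qed
\end{proof}

It remains to choose $u$ so that neither $u$ nor $1/u$ is too likely to be small.

\begin{theorem}
\label{thm:bipartite}
Let $\beta \in [1,2]$, let $U$ be uniform on $[0, \beta]$, and let $u = \max(U, 1/\beta)$.
Then $C_u$ is $\beta$-balanced.
\end{theorem}

\begin{proof}
Both $u$ and $1/u$ lie in $[1/\beta, \beta]$.
We claim that, for all $t > 0$,
\begin{equation}
\label{eq:cdf}
 \Pr[u \leq t] \leq t/\beta \qquad \mbox{and} \qquad \Pr[1/u \leq t] \leq t/\beta.
\end{equation}
The first inequality holds because $u \geq U$, and the second is trivial for $t \geq \beta$.
For $t < \beta$, we have $\Pr[1/u \leq t] = \Pr[U \geq 1/t] = \max(0, 1 - 1/(\beta t))$.
This is at most $t/\beta$, since $\beta \leq 2 \leq t + 1/t$.

Fix a vertex cover $Q$ and take $\varphi$ from Lemma~\ref{lem:integral}.
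For $s > 0$, the set $\{t > 0 : \varphi(t) > s\}$ is empty or an interval with left endpoint $0$; let $\lambda(s)$ be its length.
By~(\ref{eq:cdf}),
\[
 \Esp[\varphi(u)] = \int_0^\infty \Pr[\varphi(u) > s] \, ds \leq \frac{1}{\beta} \int_0^\infty \lambda(s) \, ds = \frac{1}{\beta} \int_0^\infty \varphi(t) \, dt \leq \frac{w(Q \cap B)}{\beta}.
\]
Moreover, $u \cdot \varphi(u) \leq \int_0^u \varphi(t) \, dt \leq w(Q \cap B)$, so $\varphi(u) \leq \beta \cdot w(Q \cap B)$ always holds.
Thus $w((C_u \cap A) \setminus Q)$ is at most $w(Q \cap B)/\beta$ in expectation, and never exceeds $\beta \cdot w(Q \cap B)$.

The cover $C_u$ also minimizes $(1/u) \cdot w(C \cap B) + w(C \cap A)$.
The same argument, with the sides exchanged and $1/u$ in place of $u$, bounds $w((C_u \cap B) \setminus Q)$ in terms of $w(Q \cap A)$.
Adding the bounds for the two sides proves the theorem.
\qed
\end{proof}

\section{Optimal Randomized Algorithms for Arbitrary Query Costs}
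\label{sec:main}

We now turn to arbitrary instances of the sorting problem.
Number the intervals so that $r_1 \leq \cdots \leq r_n$.
As observed in~\cite{hdl21}, any two neighbors $j, k > i$ of a vertex $i$ are adjacent, because $r_j - \ell_k \geq r_i - \ell_k > \delta$ and $r_k - \ell_j \geq r_i - \ell_j > \delta$.

The algorithm keeps residual costs $w'$ and scans the vertices in this order.
While the current vertex has positive residual cost and two later neighbors of positive residual cost, the three form a triangle, and we lower their residual costs by the same amount until one of them reaches zero.
Let $Z$ be the set of vertices whose final residual cost is zero.
In $G - Z$, every vertex has at most one later neighbor.
Hence $G - Z$ is a forest, since the first vertex of a cycle would have two.
We query $Z$ together with the cover of this forest given by Theorem~\ref{thm:bipartite}.
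The details are in Algorithm~\ref{alg:main}.

\begin{algorithm}[!ht]
\SetAlgoNoEnd
\KwIn{$(I_1, \ldots, I_n, w, \delta, \beta)$, numbered so that $r_1 \leq \cdots \leq r_n$}
$w' \leftarrow w$\;
\For{$i \leftarrow 1$ \KwTo $n$}{
 \While{$w'_i > 0$ \KwAnd $i$ has two neighbors $j, k > i$ with $w'_j, w'_k > 0$}{
  subtract $\min(w'_i, w'_j, w'_k)$ from each of $w'_i, w'_j, w'_k$\;
 }
}
\KwLet $Z = \{i : w'_i = 0\}$, and let $(A, B)$ be a bipartition of the forest $G - Z$\;
draw $U$ uniformly from $[0, \beta]$, and set $u \leftarrow \max(U, 1/\beta)$\;
\KwLet $C'$ be a vertex cover of $G - Z$ that minimizes $u \cdot w'(C' \cap A) + w'(C' \cap B)$\;
query all intervals in $C = Z \cup C'$\;
query all intervals outside $C$ that are forced by some $v_j$ with $j \in C$\;
\Return the items sorted by the midpoints of their current intervals\;
\vspace{0.2cm}
\caption{\label{alg:main} A two-round randomized algorithm for arbitrary query costs.}
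\end{algorithm}

\begin{theorem}
\label{thm:main}
For arbitrary query costs, every $\delta \geq 0$ and every $\beta \in [1,2]$, Algorithm~\ref{alg:main} is $(1 + 1/\beta, 1 + \beta)$-query-competitive.
In particular, it is $3/2$-query-competitive for $\beta = 2$.
It makes two rounds of queries, and it can be implemented with $\Oh(n \lg n)$ arithmetic operations and one uniform random number.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:reduction}, the first claim follows if the vertex cover $C$ is $\beta$-balanced.
Let $Q$ be a vertex cover of $G$.
Let $T_1, \ldots, T_s$ be the triangles treated by the algorithm, let $\lambda_h$ be the amount subtracted on $T_h$, and let $\Lambda = \sum_h \lambda_h$.
Every set $S$ satisfies $w(S) = w'(S) + \sum_h \lambda_h |S \cap T_h|$.
Since $Q$ contains at least two vertices of each triangle, and $w'$ vanishes on $Z$,
\[
 w(C \setminus Q) \leq w'(C' \setminus Q) + \Lambda
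 \qquad \mbox{and} \qquad
 w(Q) \geq w'(Q \setminus Z) + 2\Lambda.
\]
The set $Q \setminus Z$ is a vertex cover of $G - Z$, and $C'$ is $\beta$-balanced for the costs $w'$ by Theorem~\ref{thm:bipartite}.
Using $\beta \leq 2$, we obtain
\[
 \Esp[w(C \setminus Q)] \leq \frac{w'(Q \setminus Z)}{\beta} + \Lambda \leq \frac{w(Q)}{\beta}.
\]
Likewise, $w(C \setminus Q) \leq \beta \cdot w'(Q \setminus Z) + \Lambda \leq \beta \cdot w(Q)$ with probability one.

For the running time, we avoid constructing $G$.
While treating vertex $i$, we keep the set
\[
 P = \{ j > i : w'_j > 0 \mbox{ and } \ell_j < r_i - \delta \}
\]
in a balanced search tree ordered by index.
Since $r_i$ is non-decreasing, each vertex enters and leaves $P$ at most once, and the insertions are read off a list sorted by left endpoints.
The later neighbors of $i$ with positive residual cost are the vertices $j \in P$ with $r_j > \ell_i + \delta$.
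They form a suffix of $P$, so the two largest elements of $P$ decide the loop condition.
Each subtraction makes some residual cost zero, so there are at most $n$ subtractions.
When we leave a vertex $i$ with $w'_i > 0$, we record the edge to its only later neighbor in $P$, if there is one.
The edges of $G - Z$ are the recorded edges with no endpoint in $Z$.

A minimum-cost vertex cover of a forest is found in linear time by dynamic programming.
For the second round, we sort the revealed values and, for each $i \notin C$, look for one in $(\ell_i + \delta, r_i - \delta)$ by binary search.
All of this takes $\Oh(n \lg n)$ operations.
\qed
\end{proof}

Combining Lemma~\ref{lem:lower} with Theorem~\ref{thm:main} for $\beta = \min(2, \gamma - 1)$ identifies all attainable guarantees.

\begin{corollary}
\label{cor:tradeoff}
For every $\delta \geq 0$, the optimal randomized query-competitive ratio for sorting with arbitrary query costs is $3/2$.
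A $(\rho, \gamma)$-query-competitive algorithm exists if and only if $\rho \geq 3/2$, $\gamma \geq 2$ and $(\rho - 1)(\gamma - 1) \geq 1$.
\end{corollary}

\section{Adaptive Algorithms for Arbitrary Dependency Graphs}
\label{sec:general}

In related problems the dependency graph can be arbitrary, and removing triangles need not make it bipartite.
We show that balanced covers exist nonetheless.
The idea is to assign a fractional value $z_i$ to each vertex, so that the odds $(1 - z_i)/z_i$ tell how often we can afford to query it.

\begin{theorem}
\label{thm:general}
For every $\beta \in [1,2]$, every graph with non-negative vertex costs has a $\beta$-balanced vertex cover.
\end{theorem}

\begin{proof}
Vertices of cost zero can be put in the cover and deleted, so we assume that all costs are positive.
Let $V$ be the vertex set, and let $z$ maximize $\sum_{i \in V} w_i \ln z_i$ over the convex hull of the incidence vectors of independent sets.
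This polytope is compact and contains a point with positive coordinates, so the maximum is attained and $z > 0$.

If $Q$ is a vertex cover, then $V \setminus Q$ is independent.
The derivative of the objective at $z$, in the direction of the incidence vector of $V \setminus Q$, is $\sum_{i \notin Q} w_i / z_i - w(V)$, and it cannot be positive.
Writing $o_i = (1 - z_i)/z_i$, this says that
\begin{equation}
\label{eq:odds}
 \sum_{i \notin Q} w_i o_i \leq w(Q).
\end{equation}
It is therefore enough to construct a random vertex cover $C$ such that, for every vertex $i$,
\begin{equation}
\label{eq:goal}
 \Pr[i \in C] \leq o_i/\beta,
 \qquad \mbox{and} \qquad
 i \in C \mbox{ only if } o_i \geq 1/\beta.
\end{equation}
Indeed, the first condition and~(\ref{eq:odds}) give $\Esp[w(C \setminus Q)] \leq w(Q)/\beta$.
The second gives $w(C \setminus Q) \leq \beta \sum_{i \notin Q} w_i o_i \leq \beta \cdot w(Q)$.

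Let $R$ be a random independent set with $\Pr[i \in R] = z_i$ for all $i$.
Let $b = \beta/(1 + \beta) \geq 1/2$, draw $U$ uniformly from $(0,1]$ independently of $R$, and set $\tau = \min(b, 1/(2U))$.
Then $1/2 \leq \tau \leq b$, and $\Pr[\tau \geq s] = 1/(2s)$ for $1/2 \leq s \leq b$.
Define
\[
 J = \{ i \in V : z_i > \tau \} \cup \{ i \in R : z_i \geq 1 - \tau \}
 \qquad \mbox{and} \qquad C = V \setminus J.
\]
Every edge $ij$ has $z_i + z_j \leq 1$.
If $z_i > \tau$, then $z_j < 1 - \tau \leq \tau$, so $j \notin J$; the case $z_j > \tau$ is symmetric.
If neither value exceeds $\tau$, then $i$ and $j$ are not both in $J$, as they are not both in $R$.
So $C$ is a vertex cover.

If $i \in C$, then $z_i \leq b$, which is the second condition in~(\ref{eq:goal}).
For the first condition, there are four cases.
\begin{enumerate}
 \item If $z_i > b$, then $i$ is never in $C$.
 \item If $1/2 \leq z_i \leq b$, then $i \in C$ exactly when $\tau \geq z_i$ and $i \notin R$.
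 Hence $\Pr[i \in C] = (1 - z_i)/(2z_i) = o_i/2 \leq o_i/\beta$.
 \item If $1 - b \leq z_i < 1/2$, then $i \notin C$ exactly when $\tau \geq 1 - z_i$ and $i \in R$.
 Since $o_i + 1/o_i \geq 2$,
 \[
  \Pr[i \in C] = 1 - \frac{z_i}{2(1 - z_i)} = 1 - \frac{1}{2o_i} \leq \frac{o_i}{2} \leq \frac{o_i}{\beta}.
 \]
 \item If $z_i < 1 - b$, then $o_i > \beta$ and there is nothing to prove. \qed
\end{enumerate}
\end{proof}

We apply this to two problems in which a family of possibly overlapping sets of items is given.
In {\bf sorting of overlapping sets}~\cite{ehl21}, each set must be sorted; we allow any threshold $\delta \geq 0$.
In {\bf hypergraph orientation}~\cite{bampis21}, we must name an item of minimum value in each set.
As is standard for the latter problem, there is no error threshold, and each interval is open or a single point.
Here we call an item mandatory if it belongs to every feasible query set.
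The next lemma is due to Bampis {\em et al.}~\cite{bampis21} (see also~\cite{elms23}); we include a proof.

\begin{lemma}[\cite{bampis21,elms23}]
\label{lem:hyper}
For hypergraph orientation, after querying only mandatory items, one can construct a graph $\bar{G}$ on unqueried items with two properties.
Every feasible query set covers all edges of $\bar{G}$, and after querying any vertex cover of $\bar{G}$ the instance can be solved by querying only mandatory items.
\end{lemma}

\begin{proof}
Item $i$ can be named for a set $F$ exactly when $r_i \leq \ell_j$ for all other $j \in F$.
Call an item of $F$ with the smallest current left endpoint {\bf leftmost}, breaking ties in favor of points.
A leftmost point can be named.
If the leftmost item $i$ is not a point, then all other values in $F$ exceed $\ell_i$, so no other item can be named while $i$ is unqueried.
If in addition $I_j \subseteq I_i$ for another $j \in F$, then $i$ cannot be named without being queried either, so $i$ is mandatory.

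Query such items $i$ for as long as there are any.
Then form $\bar{G}$ by joining, in each set whose leftmost item $i$ is not a point, $i$ to every other item whose interval meets $I_i$.
None of these items is a point.
If both ends of such an edge stay unqueried, then no item of the set can be named, which proves the first property.

Now query a vertex cover of $\bar{G}$, and again apply the rule above for as long as possible.
Consider a set $F$, and let $i$ be the item that was leftmost when $\bar{G}$ was formed, with interval $(\ell_i, r_i)$ at that time; if $i$ was a point, then $F$ is solved.
If $i$ is still unqueried, then all its neighbors have been queried, so $i$ is still leftmost.
As the rule does not apply, their values are at least $r_i$, and $i$ can be named.
Suppose instead that $i$ has been queried, and that the current leftmost item $k$ is not a point.
Then $\ell_k < v_i$.
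When $\bar{G}$ was formed we had $\ell_k \geq \ell_i$ and $I_k \not\subseteq I_i$, so $r_k > r_i > v_i$.
Thus $v_i \in I_k$ and the rule applies to $k$, a contradiction.
\qed
\end{proof}

\begin{theorem}
\label{thm:applications}
Corollary~\ref{cor:tradeoff} also holds for sorting of overlapping sets and for hypergraph orientation.
In particular, both problems have optimal randomized query-competitive ratio $3/2$ for arbitrary query costs.
\end{theorem}

\begin{proof}
The instances of Lemma~\ref{lem:lower} give the lower bounds, with $\delta = 0$ and open intervals in the case of hypergraph orientation.

For overlapping sets, restrict Definition~\ref{def:dep} to pairs of items that share a set.
Lemma~\ref{lem:feasible} holds for each set separately, and hence for the whole instance, so Lemma~\ref{lem:reduction} and Theorem~\ref{thm:general} apply.
For hypergraph orientation, query a $\beta$-balanced vertex cover $C$ of the graph $\bar{G}$ of Lemma~\ref{lem:hyper}.
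An optimum query set $Q$ covers the edges of $\bar{G}$ and contains all other queried items, so the cost is again at most $w(Q) + w(C \setminus Q)$.
\qed
\end{proof}

Theorem~\ref{thm:applications} makes no claim about running time, although a balanced cover can always be found by solving a finite linear program.
The expected ratio $3/2$ is attainable in polynomial time, for rational costs, whenever maximum-weight independent sets of the graph can be computed in polynomial time, as in perfect graphs.
Indeed, we only need a point $x$ in the convex hull of the vertex covers such that $\sum_{i \in S} w_i (x_i + 1/2) \leq w(V)/2$ for every independent set $S$.
Such a point exists by Theorem~\ref{thm:general}.
By the equivalence of optimization and separation~\cite{gls88}, we can find it and write it as a convex combination of vertex covers.
Some restriction on the graph is to be expected.
If the sets are the edges of a graph, all intervals are $[0,1]$ and all values are $0$, then the feasible sets are exactly the vertex covers, which are hard to approximate within $2 - \epsilon$ under the Unique Games Conjecture~\cite{khot08}.

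If the values come from a known distribution, then randomization is no longer needed.

\begin{corollary}
\label{cor:stochastic}
If the values are drawn from a known distribution, possibly with correlations, then hypergraph orientation has a deterministic algorithm with expected cost at most $\frac{3}{2} \Esp[\opt]$.
\end{corollary}

\begin{proof}
Condition on the answers obtained before $\bar{G}$ is formed.
Let $M$ be the random set of mandatory items, and let $p_i = \Pr[i \in M]$.
The algorithm of Lemma~\ref{lem:hyper} with a fixed cover $C$ queries exactly $C \cup M$, so its expected cost is $\Esp[w(M)] + \sum_{i \in C} (1 - p_i) w_i$.
Choose $C$ to minimize this sum.
The result is no worse than the average over a $2$-balanced cover, which is at most $\frac{3}{2} \Esp[\opt]$.
\qed
\end{proof}

This algorithm is vertex cover-based in the sense of~\cite{bampis21}, so it matches the lower bound of $3/2$ proved there for that class.

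\section{Deterministic Adaptive Algorithms for Large Components}
\label{sec:proper}

In this section all query costs are $1$.
An instance is {\bf proper} if there are no $i, j$ with $\ell_i < \ell_j$ and $r_j < r_i$.
For $k \geq 2$, it is {\bf $k$-large} if every component of the dependency graph, other than an isolated vertex, has at least $k$ vertices.
For $\delta = 0$, the algorithm of~\cite{hdl21} first makes the instance proper by querying only mandatory intervals.
The upper bound below thus also applies to instances that are $k$-large after this preprocessing.

The lower bound of $7/5$ in~\cite{hdl21} links small hard instances by pairs of extra intervals.
We use a single link that contains a common point of each of the two pairs it connects.

\begin{lemma}
\label{lem:lowerproper}
For all $m \geq 1$ and $\delta \geq 0$, there is a proper family of $3m - 1$ intervals with a connected dependency graph on which every deterministic algorithm has ratio at least $(3m-1)/(2m-1)$.
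\end{lemma}

\begin{proof}
By scaling, we may assume that $\delta < 1$.
Take the intervals
\[
 A_j = [10j - 4, 10j + 2], \quad B_j = [10j - 2, 10j + 4] \quad (1 \leq j \leq m),
 \qquad K_j = [10j - 1, 10j + 11] \quad (1 \leq j < m).
\]
Along the sequence $A_1, B_1, K_1, A_2, B_2, K_2, \ldots$, both endpoints increase and consecutive intervals are dependent.
So the instance is proper and connected (see Figure~\ref{fig:lower}).

The adversary gives $K_j$ the value $10j + 5$.
Whichever of $A_j$ and $B_j$ is queried first gets the value $10j$.
The other gets its outer endpoint, which is $10j - 4$ for $A_j$ and $10j + 4$ for $B_j$.

The algorithm must query one of $A_j$ and $B_j$, since they are dependent.
The value $10j$ then forces the other one, as well as $K_{j-1}$ and $K_j$ when they exist.
Hence the algorithm queries all $3m - 1$ intervals.
On the other hand, the $m$ intervals that were queried first in their pairs are pairwise disjoint, and none of them contains the value of another interval.
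By Lemma~\ref{lem:feasible}, the other $2m - 1$ intervals form a feasible set.
\qed
\end{proof}

\begin{figure}[!ht]
 \centering
 \begin{tikzpicture}[thick, xscale=0.42, yscale=0.55]
  \foreach \j in {1,2,3} {
   \draw (10*\j-4, 3) node[anchor=east]{$A_{\j}$} -- (10*\j+2, 3);
   \draw (10*\j-2, 2) node[anchor=east]{$B_{\j}$} -- (10*\j+4, 2);
  }
  \draw (9, 1) node[anchor=east]{$K_1$} -- (21, 1);
  \draw (19, 0) node[anchor=east]{$K_2$} -- (31, 0);
  \foreach \x/\y in {10/3, 14/2, 16/3, 20/2, 30/3, 34/2, 15/1, 25/0} {
   \node[circle, fill, inner sep=1.6pt] at (\x, \y) {};
  }
 \end{tikzpicture}
 \caption{The instance of Lemma~\ref{lem:lowerproper} for $m = 3$, with the values given when $A_1$, $B_2$ and $A_3$ are queried first in their pairs. The optimum omits these three intervals.}
 \label{fig:lower}
\end{figure}

For the matching upper bound, we use a variant of the left-to-right strategy of~\cite{hdl21} and count its queries exactly.
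Number the intervals of a proper instance so that both endpoints are non-decreasing.
For $i < j$, the intervals are then dependent exactly when $r_i - \ell_j > \delta$.
Hence, if $i < j < h$ and $ih$ is an edge, then so are $ij$ and $jh$.
It follows that each component is a consecutive range of indices, in which consecutive vertices are adjacent.
We ignore isolated vertices and run Algorithm~\ref{alg:proper} on every other component.

\begin{algorithm}[!ht]
\SetAlgoNoEnd
\KwIn{a component $(I_1, \ldots, I_n)$ of a proper instance, with non-decreasing endpoints}
$i \leftarrow 1$\;
\While{$i \leq n - 2$}{
 query $I_{i+1}$\;
 \eIf{$i$ is adjacent to $i+2$, or a revealed value forces $I_i$}{
  query $I_i$ and $I_{i+2}$, and set $i \leftarrow i + 3$\;
 }{
  $i \leftarrow i + 2$\;
 }
}
\lIf{$i = n - 1$}{query $I_{n-1}$ and $I_n$}
\lIf{$i = n$ \KwAnd a revealed value forces $I_n$}{query $I_n$}
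\vspace{0.2cm}
\caption{\label{alg:proper} A deterministic algorithm for proper instances with uniform query costs.}
\end{algorithm}

\begin{theorem}
\label{thm:proper}
Let $k \geq 2$, $\delta \geq 0$ and $m = \lceil (k+1)/3 \rceil$.
The optimal deterministic query-competitive ratio on $k$-large proper instances with uniform query costs is exactly $(3m-1)/(2m-1)$.
\end{theorem}

\begin{proof}
The lower bound is Lemma~\ref{lem:lowerproper}, since $3m - 1 \geq k$.
For the upper bound, it suffices to consider one component, with $n \geq k$ vertices.

If the algorithm passes a vertex $i$ without querying it, then $i$ has no later neighbor except possibly $i + 1$, which is queried.
So the queried set is a vertex cover.
Moreover, all neighbors of such a vertex $i$ have been queried by the time it is tested, so $i$ is not mandatory.
By Lemma~\ref{lem:feasible}, the queried set is feasible.

Let $Q$ be an optimum query set.
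The execution splits the component into consecutive blocks.
For a block, let $a$ be the number of its vertices queried by the algorithm, and $q$ the number of its vertices in $Q$.
There are four kinds of blocks.
\begin{enumerate}
 \item A triple $\{i, i+1, i+2\}$ has $a = 3$. Either it is a triangle, or $i$ is mandatory and the other two vertices are adjacent. So $q \geq 2$ and $3q - 2a \geq 0$.
 \item A pair $\{i, i+1\}$ passed inside the loop has $a = 1$ and $q \geq 1$, so $3q - 2a \geq 1$.
 \item A final single vertex is queried only if it is mandatory, so $3q - 2a \geq 0$.
 \item A final pair has $a = 2$ and $q \geq 1$, so $3q - 2a \geq -1$.
\end{enumerate}
Summing over the blocks, the algorithm makes at most $\frac{3}{2}|Q|$ queries, unless the component consists of triples and a final pair only.
In that case $n = 3m' - 1$ for some integer $m'$, and $|Q| \geq 2m' - 1$.
Since $n \geq k$, we have $m' \geq m$.
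The function $(3x-1)/(2x-1)$ is decreasing and greater than $3/2$ for $x \geq 1$, so in both cases the ratio is at most $(3m-1)/(2m-1)$.
\qed
\end{proof}

The ratio is thus $2$ for $k = 2$ and $5/3$ for $k = 3$, in agreement with~\cite{hdl21}.
It remains $5/3$ up to $k = 5$, drops to $8/5$ at $k = 6$, and converges to $3/2$.

\end{document}
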